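\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\operatorname{E}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inv}{\operatorname{inv}}

\title[The mixed Pi\~neiro nonnegativity region]{The Nonnegativity Region of the\\ Mixed Pi\~neiro Recurrence Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

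\begin{document}

\begin{abstract}
The step-line recurrence matrix of the mixed Pi\~neiro system has $p$ subdiagonals and $q$ superdiagonals and depends on two parameter vectors. We determine all admissible parameters for which it is entrywise nonnegative, with no assumption on the order or the spread of either vector. Nonnegativity is equivalent to a parity condition and an explicit finite list of divided-difference inequalities, and it always yields a Markov chain.

We then prove that nonnegativity forces both vectors to have diameter at most $C(p+q)$, with an absolute constant $C$, and that this order is optimal. The region is therefore semialgebraic for every bandwidth, and it is described by $O((p+q)^3)$ explicit inequalities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A banded recurrence matrix defines a Markov chain, after a diagonal rescaling, whenever it is nonnegative and fixes a positive vector. Nonnegativity is much weaker than the existence of a positive bidiagonal factorization, and the corresponding parameter regions are harder to find. This paper determines the region for the mixed Pi\~neiro system of \cite{BDFM}, whose matrix of measures on $(0,1)$ is $[x^{\alpha_i+\beta_j}]\dd x$, with $1\le i\le p$ and $1\le j\le q$.

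A pair $(\ba,\bb)\in\mathbb R^{p+q}$ is \emph{admissible} if all the numbers $\alpha_i$, $\beta_j$, $\alpha_i+\beta_j$ exceed $-1$ and no two entries of the same vector differ by an integer. Let $T$ be the step-line recurrence matrix in the monic normalization, and let $\mathcal T_{p,q}$ be the set of admissible pairs for which $T\ge0$ entrywise. Write
\[
\diam\ba=\max_i\alpha_i-\min_i\alpha_i,
\qquad
\inv_s(\bb)=\#\{j<s:\beta_j>\beta_s\}.
\]

For two Jacobi--Pi\~neiro weights, positivity holds exactly in the strip $|\alpha_1-\alpha_2|<1$ \cite{JP}. For general bandwidth, Ma\~nas \cite[Theorem~7.13]{M1} found two subregions of $\mathcal T_{p,q}$. In each of them both diameters are smaller than one and one of the vectors is increasing. The second also requires every $\inv_s(\bb)$ to be even. He showed by an example that these subregions do not exhaust $\mathcal T_{p,q}$, and left the maximal region as an open problem \cite[Section~9]{M1}.

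The closest later work is \cite{M2}. It treats a wider Jacobi family with increasing row parameters, which in the Pi\~neiro case means $\beta_1<\cdots<\beta_q$. As summarized in its introduction, it classifies banded total positivity and positive factorizations in that setting. Under a condition on the row parameters, it also reduces entrywise positivity to a parity condition and finitely many initial rows \cite[Theorem~4.27]{M2}. For $q=1$ it gives finite criteria for every $p$, an exact classification for $p=3$, and an explicit criterion for $p=4$.

Two questions are addressed here. The first is what happens when neither vector is ordered or confined to a unit interval. The second is how far apart the parameters can be. A bound on their spread is what turns a finite test at each parameter point into one finite description of the whole region. To my knowledge, no such bound was available for general bandwidth.

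\subsection{Main results}

\begin{enumerate}
\item \emph{The exact region (Section~3).} Theorem~\ref{thm:region} characterizes $\mathcal T_{p,q}$ on the entire admissible domain, for all $p$ and $q$. For increasing $\bb$ it should be regarded as a version of the criterion in \cite{M2}. The new case is that of arbitrary $\bb$, where the upper band imposes its own inequalities.

\item \emph{The width of the region (Section~4).} Theorem~\ref{thm:width} proves that
\[
\Bigl\lceil\frac{\max\{p,q\}}2\Bigr\rceil-1
\ \le\ \sup_{\mathcal T_{p,q}}\max\{\diam\ba,\diam\bb\}
\ \le\ C(p+q)
\]
with an absolute constant $C$. The upper bound is the main result of the paper. The examples for the lower bound have both diameters large at once. Corollary~\ref{cor:semialgebraic} deduces a finite description of $\mathcal T_{p,q}$ whose size depends only on $p$ and $q$.
\end{enumerate}

\subsection{Organization of the paper}

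Section~2 writes the entries as sums of residues and interprets these sums as probabilities. Section~3 proves the criterion, and Section~4 proves the two bounds. Section~5 lists what remains open.

\section{Residue formulas and probabilistic preliminaries}

\subsection{The entries of the recurrence matrix}

For $n\ge0$, $1\le i\le p$, and $1\le j\le q$, put $\eta_{np+i-1}=\alpha_i+n+1$ and $\xi_{nq+j-1}=\beta_j+n$. The $\eta_r$ are called \emph{nodes}. They are distinct, and $\xi_r+\eta_s>0$. Define
\[
\Phi_N(z)=\prod_{r<N}(z-\eta_r),\quad
\Psi_N(z)=\prod_{r<N}(z+\xi_r),\quad
R_N=\frac{\Phi_N}{\Psi_{N+1}},\quad
h_N=\prod_{r<N}\frac{\xi_N-\xi_r}{\xi_N+\eta_r}\ne0.
\]
The following facts are taken from \cite[Proposition~7.2 and its proof]{M1}. The monic type-II forms $B_N$ satisfy
\[
\int_0^1B_N(x)x^{z-1}\dd x=h_NR_N(z),
\qquad
xB_N=\sum_{M=N-p}^{N+q}T_{N,M}B_M,
\qquad T_{N,N+q}=1,
\]
where negative indices are omitted. Put $P_{N,M}=T_{N,M}h_M/h_N$. Then
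\begin{equation}\label{eq:shift}
R_N(z+1)=\sum_{M=N-p}^{N+q}P_{N,M}R_M(z).
\end{equation}
Letting $z\to\infty$ shows that the rows of $P$ sum to one.

Neither $h$ nor $P$ changes if a constant is added to $\ba$ and subtracted from $\bb$. Unless stated otherwise, it is assumed that $\min_j\beta_j=0$, so that $\xi_r\ge0$, $\eta_r>0$, and $\alpha_i>-1$. For a rational function $\phi$, let $\langle\phi\rangle$ denote the sum of its residues at its positive poles.

Put $N^-=\max\{N-p,0\}$ and $f_N(z)=\prod_{i\le\min\{N,p\}}(z-\alpha_i)$, and write $f=f_p$. For $M\ge N^-$, define the divided difference
\begin{equation}\label{eq:Delta}
\Delta_{N,M}(\ba,\bb)
=\sum_{r=N^-}^{M}
\frac{f_N(\eta_r)}{\prod_{N^-\le s\le M,\ s\ne r}(\eta_r-\eta_s)}\,
\frac{\Psi_M(\eta_r)}{\Psi_{N+1}(\eta_r+1)}.
\end{equation}
The notation $\Delta_{N,M}(\bb,\ba)$ refers to the system in which $(p,\ba)$ and $(q,\bb)$ are exchanged.

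The next computation is the usual contour argument for M\"untz--Legendre systems \cite{BE}. Contour formulas for the mixed Pi\~neiro system appear in \cite{BDFM}.

\begin{proposition}[Entries and duality]\label{pro:entries}
For $-p\le M-N\le q$,
\[
P_{N,M}=(\xi_M+\eta_M)\Delta_{N,M}(\ba,\bb)=(\xi_M+\eta_M)\Delta_{M,N}(\bb,\ba).
\]
In particular, the condition $P\ge0$ is invariant under the exchange of the two vectors.
\end{proposition}

\begin{proof}
The function $R_{M'}\Psi_M/\Phi_{M+1}$ is $O(z^{-2})$ at infinity. It has no positive poles if $M'>M$, and only positive poles if $M'<M$. For $M'=M$ it equals $1/((z+\xi_M)(z-\eta_M))$. Hence \eqref{eq:shift} gives $P_{N,M}=(\xi_M+\eta_M)\langle\phi_{N,M}\rangle$, where
\[
\phi_{N,M}(z)=\frac{\Phi_N(z+1)\Psi_M(z)}{\Phi_{M+1}(z)\Psi_{N+1}(z+1)}.
\]
Since $\Phi_N(z+1)=f_N(z)\Phi_{N^-}(z)$, the residue sum is \eqref{eq:Delta}.

The exchanged system has the sequences $\eta'_r=\xi_r+1$ and $\xi'_r=\eta_r-1$. Its function $\phi'_{M,N}(z)$ is therefore $\phi_{N,M}(-z)$. The residues of $\phi_{N,M}$ sum to zero, so the residues of $\phi'_{M,N}$ at the points $\eta'_r$ add up to $\langle\phi_{N,M}\rangle$.
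\end{proof}

Put $\rho_M(z)=\Psi_{M+1}(z)/\Psi_{M+p+1}(z+1)$. The two lowest diagonals are given by
\begin{equation}\label{eq:outer}
P_{M+p,M}=(f\rho_M)(\eta_M),
\qquad
\Delta_{M+p,M+1}=\frac{(f\rho_M)(\eta_{M+1})-(f\rho_M)(\eta_M)}{\eta_{M+1}-\eta_M}.
\end{equation}
Dividing \eqref{eq:shift} by $R_N$ gives
\begin{equation}\label{eq:FG}
F_NG_N=\sum_MP_{N,M}\frac{R_M}{R_N},
\qquad
F_N=\prod_{r<N}\Bigl(1+\frac1{z-\eta_r}\Bigr),
\qquad
G_N=\prod_{r\le N}\frac{z+\xi_r}{z+\xi_r+1}.
\end{equation}
Here $R_M/R_N=\prod_{r=M}^{N-1}(z+\xi_{r+1})/(z-\eta_r)$ for $M<N$.

\subsection{Residues as probabilities}

Fix $b_*>0$, and put $w=b_*+1$ and $\zeta=(z-b_*)/(z+1)$.

\begin{definition}
A \emph{down factor} is a function $(z-a)/(z-b)$ with $-1\le a<b$ and $b\ge b_*$. An \emph{up factor} is a function $(z-a)/(z+b)$ with $-b\le a<b_*$ and $b\ge1$.
\end{definition}

Direct substitution gives, respectively,
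\begin{align*}
\frac{z-a}{z-b}&=\frac{a+1}{b+1}+\frac{b-a}{b+1}\,\frac{1-\gamma}{\zeta-\gamma},
&\gamma&=\frac{b-b_*}{b+1}\in[0,1),\\
\frac{z-a}{z+b}&=\frac{b_*-a}{b_*+b}+\frac{a+b}{b_*+b}\,\frac{(1-\gamma)\zeta}{1-\gamma\zeta},
&\gamma&=\frac{b-1}{b_*+b}\in[0,1).
\end{align*}
Thus each factor is the generating function $\E\zeta^Y$ of an integer random variable.
\begin{itemize}
\item For a down factor, $Y\le0$, $w\E Y=a-b$, and $\Pr\{Y=-1\}>0$. Moreover $\Pr\{Y=0\}>0$ if $a>-1$.
\item For an up factor, $Y\ge0$ and $w\E Y=a+b$. The probability $\Pr\{Y=0\}$ is positive and equals the value of the factor at $z=b_*$.
\end{itemize}

\begin{lemma}\label{lem:prob}
Let $\Theta$ be a finite product of down and up factors, and let $Y$ be the sum of the corresponding independent variables. With $Y^-=\max\{-Y,0\}$,
\[
\bigl\langle(z+1)^{-2}\Theta\bigr\rangle=\frac{\Pr\{Y=-1\}}w,
\qquad
\langle\Theta\rangle=w\E[Y^-].
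\]
\end{lemma}

\begin{proof}
For $\varrho<1$ close to $1$, the curve $|\zeta|=\varrho$ is a circle in the $z$-plane. It encloses the poles of the down factors and no point of $(-\infty,-1]$. The series $\Theta=\sum_k\Pr\{Y=k\}\zeta^k$ converges uniformly on it and may be integrated term by term. The first formula follows from $\mathrm d\zeta=w(z+1)^{-2}\dd z$. The second holds because $\zeta^{-k}=(1+w/(z-b_*))^k$ has residue $kw$ for $k\ge1$.
\end{proof}

\begin{lemma}[Positivity of residue sums]\label{lem:pos}
Let $M<N$ and $n\ge1$. Let $b_1,\ldots,b_n>0$ and $a_1,\ldots,a_{n+N-M-1}>-1$. Suppose that $a_u<b_u$ for $u\le n$ and that $a_u<\min_vb_v$ for $u>n$. Then, for arbitrary $\xi_r\ge0$,
\[
\Bigl\langle\frac{\prod_u(z-a_u)}{\prod_u(z-b_u)}\,\frac{\Psi_M(z)}{\Psi_{N+1}(z+1)}\Bigr\rangle>0.
\]
\end{lemma}

\begin{proof}
Take $b_*=\min_vb_v$. The function is $(z+1)^{-2}$ times the product of the down factors $(z-a_u)/(z-b_u)$, $u\le n$, and of the up factors
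\[
\frac{z+\xi_r}{z+\xi_r+1}\ \ (r<M),\qquad
\frac{z-a_{n+r-M}}{z+\xi_r+1}\ \ (M<r<N),\qquad
\frac{z+1}{z+\xi_r+1}\ \ (r=M,N).
\]
With positive probability, one down variable equals $-1$ and all the other variables vanish. Lemma~\ref{lem:prob} applies.
\end{proof}

\section{The exact nonnegativity region}

\begin{definition}
The \emph{test set} of $\ba$ is the finite set
\[
\mathcal I(\ba)=\bigl\{(N,M):\ N^-\le M\le N-2,\ \ N^-<p\lfloor\diam\ba\rfloor\bigr\}.
\]
The set $\mathcal I(\bb)$ is defined in the same way, with $q$ in place of $p$.
\end{definition}

\begin{theorem}[Exact nonnegativity region]\label{thm:region}
For all $p,q\ge1$, an admissible pair belongs to $\mathcal T_{p,q}$ if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] $\inv_s(\bb)$ is even for $1\le s\le q$;
\item[(b)] $\Delta_{N,M}(\ba,\bb)\ge0$ for $(N,M)\in\mathcal I(\ba)$;
\item[(c)] $\Delta_{N,M}(\bb,\ba)\ge0$ for $(N,M)\in\mathcal I(\bb)$.
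\end{enumerate}
In that case every $h_N$ is positive, and $P$ is an irreducible aperiodic stochastic matrix. All the entries in the band of $T$ are positive if and only if \textup{(a)} holds and the inequalities in \textup{(b)} and \textup{(c)} are strict.
\end{theorem}

\begin{proof}
It is first shown that the untested entries of $P$ are positive for all admissible parameters. The nodes $\eta_{N^-},\ldots,\eta_{N-1}$ are obtained by adding positive integers to the zeros of $f_N$, one node for each zero. Hence Lemma~\ref{lem:pos} gives $P_{N,N-1}>0$. For the main diagonal,
\[
\phi_{N,N}=\frac1{(z+1)^2}\cdot\frac{z+1}{z-\eta_N}\cdot\frac{z+1}{z+\xi_N+1}\cdot F_NG_{N-1},
\]
with $G_{-1}=1$. Take $b_*=\min_{r\le N}\eta_r$. With positive probability the variable of $(z+1)/(z-\eta_N)$ equals $-1$ and the others vanish, so $P_{N,N}>0$.

If $N^-\ge p\lfloor\diam\ba\rfloor$, every node $\eta_r$ with $r\ge N^-$ is at least $\min_i\alpha_i+\lfloor\diam\ba\rfloor+1>\max_i\alpha_i$. Lemma~\ref{lem:pos} then gives $P_{N,M}>0$ for $N^-\le M<N$. Proposition~\ref{pro:entries} transfers these conclusions to the upper band. Therefore the three central diagonals of $P$ are always positive, and $P\ge0$ is equivalent to (b) and (c). The same holds with strict inequalities.

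For $1\le s\le q$, the sign of $h_{s-1}$ is $(-1)^{\inv_s(\bb)}$. Suppose that $T\ge0$. Since $P_{N,N+1}>0$, consecutive values of $h$ have the same sign, and $h_0=1$. Thus $h>0$, which gives (a) and $P\ge0$.

Conversely, assume (a)--(c). Then $h_0,\ldots,h_{q-1}>0$ and $h_{N+q}/h_N=P_{N,N+q}\ge0$. Hence $h>0$, and the entries of $T$ have the same signs as those of $P$. Irreducibility and aperiodicity follow from the positivity of the central diagonals.
\end{proof}

When both diameters are smaller than one, the test sets are empty. This gives a single region that contains both regions of \cite[Theorem~7.13]{M1}.

\begin{corollary}
Suppose that $\diam\ba<1$ and $\diam\bb<1$. Then the band of $P$ is positive for every ordering of the parameters, and $T\ge0$ if and only if every $\inv_s(\bb)$ is even.
\end{corollary}

The next example lies in the range classified in \cite{M2}. It is included to show that (b) cannot be replaced by finitely many linear inequalities with rational coefficients.

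\begin{example}[An irrational boundary point]
Let $(p,q)=(3,1)$, $\beta_1=0$, and $\ba=(x+\frac43,x-1,x+\frac53)$, with $x>0$. Then $\rho_M(z)=z/(z+M+1)_4$, and
\[
(\eta_r-x)_{r=0}^5=\bigl(\tfrac73,0,\tfrac83,\tfrac{10}3,1,\tfrac{11}3\bigr),
\qquad
(9f(\eta_r))_{r=0}^5=(20,20,44,130,4,196).
\]
The tests $\Delta_{2,0}\ge0$ and $\Delta_{M+3,M}\ge0$ hold. There remain the tests $\Delta_{M+3,M+1}\ge0$, $0\le M\le5$, in \eqref{eq:outer}. For $M=2,5$ they follow from Lemma~\ref{lem:pos}. For $M=3,4$ they follow from $\rho_M(x+1)\le(22/15)^4\rho_M(x+t)$, with $t=\frac{10}3,\frac{11}3$ respectively.

The test for $M=0$ is $\rho_0(x)\le\rho_0(x+\frac73)$. It implies the test for $M=1$, because $\rho_0(x+\frac73)\le1.1^4\rho_0(x+\frac83)$ and $\rho_1/\rho_0$ is increasing. After clearing denominators, $T\ge0$ if and only if
\[
81x^4+918x^3+3423x^2+4018x\le648.
\]
The threshold $x=0.1431\ldots$ is irrational, since $81x$ is not an integer.
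\end{example}

\section{The width of the region}

\begin{theorem}[Optimal order of the diameters]\label{thm:width}
There is an absolute constant $C$ such that, for all $p,q\ge1$ and all $(\ba,\bb)\in\mathcal T_{p,q}$,
\[
\diam\ba\le C(p+q),\qquad\diam\bb\le C(p+q).
\]
Conversely, there are admissible pairs for which the band of $T$ is positive and the two diameters are simultaneously as close as desired to $\lceil p/2\rceil-1$ and $\lceil q/2\rceil-1$.
\end{theorem}

The upper bound uses only $P\ge0$. This hypothesis is symmetric, so it suffices to bound $\diam\ba$. Until the end of Subsection~\ref{sub:upper}, it is assumed that $P\ge0$ and $p\ge2$. Put
\[
m=p+q,\qquad d_i=\alpha_1+1-\alpha_i,\qquad D=\max_id_i.
\]
The number $d_i$ is called the \emph{depth} of the index $i$.

The proof rests on four lemmas. The first collects elementary inequalities. The second shows that most parameters are either close to the largest one or close to the integrability boundary. The third shows that, when $D$ is large, those near the boundary cannot be consecutive. The fourth bounds $D$ when enough parameters are close to the largest one.

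\subsection{Consequences of nonnegativity}

\begin{lemma}\label{lem:basic}
All the depths are positive, and so $\diam\ba<D$. Moreover, $f(\eta_M)>0$ for every $M$. If $y=\eta_{np}$ and $M\le np$, then $R_M(y)>0$ and
\begin{equation}\label{eq:upper}
P_{N,M}\le\frac{R_N(y+1)}{R_M(y)}\qquad(N\ge0).
\end{equation}
\end{lemma}

\begin{proof}
For $N\le p$, the sign of $\Delta_{N,0}$ is that of $d_1\cdots d_N\ne0$. Thus every $d_i$ is positive. The number $f(\eta_M)$ is nonzero by admissibility, and it is nonnegative by \eqref{eq:outer}.

Positivity of the depths gives $\eta_r<\eta_{np}$ for $r<np$. Hence $R_{M'}(y)>0$ for $M'\le np$, while $R_{M'}(y)=0$ for $M'>np$. All the terms of \eqref{eq:shift} are therefore nonnegative at $z=y$.
\end{proof}

\begin{lemma}[Two clusters]\label{lem:clusters}
There is an integer $k$, with $2\le k\le2p$, that has the following properties. Call an index $i$ \emph{low} if $\alpha_i<3k$.
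\begin{enumerate}
\item[(i)] At least $k/2$ indices have depth at most $2k$.
\item[(ii)] For every $s>0$, at most $6k^2/s$ indices are not low and have depth at least $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $N=p+1$, multiply \eqref{eq:FG} by $z-\eta_p$, and apply $\langle\cdot\rangle$. The terms with $M\ge N-1$ have no positive poles. Each remaining term is $P_{N,M}$ times a divided difference, at positive nodes, of the polynomial $\prod_{r=M+1}^N(z+\xi_r)$, whose coefficients are nonnegative. Hence
\begin{equation}\label{eq:flux}
\langle(z-\eta_p)F_NG_N\rangle\ge0.
\end{equation}

List $\eta_0,\ldots,\eta_p$ in decreasing order as $b_1>\cdots>b_N$, and put $\delta_t=b_1-b_t$. Then $b_1=\eta_p$, and $\delta_2,\ldots,\delta_N$ are the depths. Define
\[
\Theta_t=G_N\prod_{v>t}\Bigl(1+\frac1{z-b_v}\Bigr),
\qquad J_t=\langle\Theta_t\rangle,
\qquad\omega_t=J_{t-1}-J_t.
\]
Note that $J_N=0$. For $b_*=b_N$, each factor $1+1/(z-b_v)$ is a down factor with $w\E Y=-1$. Each of the $N+1$ factors of $G_N$ is an up factor with $w\E Y=1$. The function $Y\mapsto Y^-$ is nonincreasing and $1$-Lipschitz, so Lemma~\ref{lem:prob} gives $0\le\omega_t\le1$.

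Sum the identities $(z-b_1)(\Theta_{t-1}-\Theta_t)=\Theta_t-\delta_t(\Theta_{t-1}-\Theta_t)$ over $t$. Then \eqref{eq:flux} becomes
\[
0\le\sum_{t=1}^N(J_t-\delta_t\omega_t)=\sum_{t=1}^N\omega_t(t-1-\delta_t).
\]
Let $k$ be the largest $t$ with $\delta_t\le2t$. Since $\delta_2\le d_1=1$, one has $2\le k\le p+1$. Property (i) follows from $k-1\ge k/2$. For $t>k$ one has $t-1-\delta_t\le-\delta_t/2$. Therefore $\sum_{t>k}\omega_t\delta_t\le k^2$, and in particular
\begin{equation}\label{eq:Jupper}
\delta_{t+1}J_t\le k^2\qquad(k\le t<N).
\end{equation}

The complementary lower bound is
\begin{equation}\label{eq:Jlower}
J_t\ge\frac{u-t}{\e}\qquad\text{if }t<u\le N\text{ and }b_u\ge u+1.
\end{equation}
To prove it, group the down factors of $b_{u+1},\ldots,b_N$ with $N-u$ factors of $G_N$. The sum of their variables has mean zero and is independent of the other variables. By Jensen's inequality, deleting these factors does not increase $\E[Y^-]$. Thus
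\[
J_t\ge\Bigl\langle G'\prod_{t<v\le u}\Bigl(1+\frac1{z-b_v}\Bigr)\Bigr\rangle,
\]
where $G'$ is a product of $u+1$ factors of $G_N$. Apply Lemma~\ref{lem:prob} again, now with $b_*=b_u$. The variables of $G'$ all vanish with probability $G'(b_u)\ge(1+1/b_u)^{-u-1}\ge1/\e$. On that event, the conditional mean of $wY^-$ is $u-t$. This proves \eqref{eq:Jlower}.

Let $u$ be the number of nodes $b_v\ge3k+1$. If $u\ge3k$, then \eqref{eq:Jlower} gives $J_{2k}\ge k/\e$, while $\delta_{2k+1}>4k$. This contradicts \eqref{eq:Jupper}. So $u<3k$, which proves (ii) for $s\le2k$.

For $s>2k$, let $t\ge k$ be the number of $v$ with $\delta_v<s$. The indices counted in (ii) correspond to $t<v\le u$. If there are any, \eqref{eq:Jupper} and \eqref{eq:Jlower} give $u-t\le\e k^2/s$.
\end{proof}

Let $l$ be the number of low indices. Call an index \emph{shallow} if its depth is at most $2400p$, and let $p_0$ be the number of shallow indices. Since $k\le2p$, low parameters lie in $(-1,6p)$, and Lemma~\ref{lem:clusters}(ii) gives
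\begin{equation}\label{eq:count}
p_0\ge p-l-\frac p{100}.
\end{equation}

The next proof uses Kolmogorov's weak-type inequality for the Hilbert transform \cite[Chapter~II]{Stein}. It states that, for an absolute constant $C_0$, all $\chi\in L^1(\mathbb R)$, and all $\tau>0$,
\begin{equation}\label{eq:weak}
\operatorname{meas}\Bigl\{u:\Bigl|\operatorname{p.v.}\!\int\frac{\chi(t)}{u-t}\dd t\Bigr|>\tau\Bigr\}\le\frac{C_0\|\chi\|_1}\tau.
\end{equation}

\begin{lemma}[Low indices are isolated]\label{lem:isolated}
There is an absolute constant $K_1$ such that $D\ge K_1p$ implies $l\le p/2$.
\end{lemma}

\begin{proof}
Fix an integer $A\ge8$ with $A>96C_0+12$, and let $K_1$ be large in terms of $A$. Since $\alpha_1>D-2$, the index $1$ is not low. It is therefore enough to show that two consecutive indices $i_0,i_0+1$ cannot both be low.

Suppose that they are. Let $x$ and $x+\delta$ be the smaller and the larger of $\eta_{i_0-1},\eta_{i_0}$, so that $0<\delta<4k$. For $n\ge0$, put $u=x+n$ and $M=i_0-1+np$. Then $\{\eta_M,\eta_{M+1}\}=\{u,u+\delta\}$. By \eqref{eq:outer} and Lemma~\ref{lem:basic},
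\begin{equation}\label{eq:late}
\sum_{i=1}^p\log\Bigl|\frac{u+\delta-\alpha_i}{u-\alpha_i}\Bigr|+\log\frac{\rho_M(u+\delta)}{\rho_M(u)}\ge0.
\end{equation}
Put $s=Ak$, and consider the points $u=x+n$ with $s\le\alpha_1+1-u\le2s$. For large $K_1$ there are at least $s$ of them, and they satisfy $u\ge D/2$. The terms of \eqref{eq:late} are estimated as follows.
\begin{itemize}
\item If $d_i\le s/2$, then $\delta<\alpha_i-u\le2s$, and the $i$th term is at most $-\delta/(2s)$. By Lemma~\ref{lem:clusters}(i), these terms total at most $-\delta/(4A)$.
\item If $i$ is low, then $u-\alpha_i\ge D/4$. These terms total at most $4p\delta/D$.
\item For $z\ge u$,
\[
(\log\rho_M)'(z)\le\sum_{r\le M}\frac1{(z+\xi_r)(z+\xi_r+1)}\le\frac{(n+1)p}{z(z+1)}\le\frac pz.
\]
So the last term is at most $2p\delta/D$.
\end{itemize}

Let $S$ be the set of the remaining indices. By Lemma~\ref{lem:clusters}(ii), $|S|\le12k/A$. If $K_1>48A$, all the chosen points belong to
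\[
\Omega=\Bigl\{u:\ \prod_{i\in S}(u+\delta-\alpha_i)^2>\e^{\delta/(4A)}\prod_{i\in S}(u-\alpha_i)^2\Bigr\}.
\]
This set is a union of at most $|S|$ intervals. Let $\chi$ be the sum of the indicators of $[\alpha_i-\delta,\alpha_i]$, $i\in S$. The principal value in \eqref{eq:weak} is then the part of the sum in \eqref{eq:late} indexed by $S$. Taking $\tau=\delta/(8A)$ shows that $\Omega$ has measure at most $8AC_0|S|\le96C_0k$.

Consequently, $\Omega$ contains at most $96C_0k+|S|<Ak=s$ points of $x+\mathbb Z$. This is a contradiction.
\end{proof}

From now on, $x=\min_i\alpha_i+1=\eta_{r_0}$, with $r_0<p$. Let $W_n$ be the set of integers in $(r_0+np,\,r_0+np+p]$.

\begin{lemma}[Estimate from the lowest diagonal]\label{lem:outer}
Let $\Lambda\ge1$ and $0\le\nu\le p$, with $2p_0-p+\nu\ge p/10$. Suppose that there are $m$ integers $n\in[1,12m]$ for which at least $\nu$ elements $t\in W_n$ satisfy $x+\xi_t\le\Lambda m$. Then $D\le C_\Lambda m$, where $C_\Lambda$ depends only on $\Lambda$.
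\end{lemma}

\begin{proof}
One may assume $D\ge10^4m$. Put $y=\eta_p=x+D$ and $M=r_0+np$. Apply \eqref{eq:upper} to $P_{M+p,M}$ at the node $y+n$. By \eqref{eq:outer}, the result is $(f\rho_M)(x+n)\le(f\rho_M)(y+n)$. Now
\[
\rho_M(z)=G_M(z)\prod_{t\in W_n}(z+1+\xi_t)^{-1},
\]
with $G_M(y+n)\le1$ and $G_M(x+n)\ge\e^{-(M+1)/n}\ge\e^{-2p}$. Hence
\begin{equation}\label{eq:twopoint}
\frac{f(x+n)}{f(y+n)}\prod_{t\in W_n}\frac{y+n+1+\xi_t}{x+n+1+\xi_t}\le\e^{2p}.
\end{equation}

Let $g$ be the monic polynomial, of degree $d=p-p_0$, whose zeros are the parameters with non-shallow indices. Among the $m$ given integers, choose $d+1$ with consecutive gaps at least $\gamma=\lfloor(m-1)/p\rfloor\ge m/(2p)$. The divided difference of $g$ at the corresponding points $x+n$ equals $1$. So one of them satisfies
\[
|g(x+n)|\ge d!\,(\gamma/2)^d\ge\e^{-p}(m/4)^d,
\]
where $p^d/d!\le\e^p$ was used. Fix this $n$.

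For a shallow index, $\alpha_i-x-n\ge D/2$ and $0<y+n-\alpha_i\le2413m$. For every other index, $0<y+n-\alpha_i\le2D$. All the factors of the product in \eqref{eq:twopoint} are at least $1$, and $\nu$ of them are at least $D/((\Lambda+13)m)$. Therefore
\[
(D/m)^{p_0-d+\nu}\le(C'_\Lambda)^p,
\]
with $C'_\Lambda$ depending only on $\Lambda$. The exponent on the left is at least $p/10$, which proves the lemma.
\end{proof}

\subsection{Proof of the upper bound}\label{sub:upper}

\emph{Step 1: many parameters lie near the minimum.}
If $l\le p/3$, then \eqref{eq:count} and Lemma~\ref{lem:outer}, with $\nu=0$, bound $D/m$. So there is an absolute constant $C_1\ge7$ such that either $D\le C_1m$ or $l>p/3$. In both cases, at least a third of the $\alpha_i$ are within $C_1m$ of their minimum. This last statement is also true, trivially, for $p=1$.

By duality, at least a third of the $\beta_j$ are at most $C_1m$. Call an integer $t=nq+j-1$ \emph{near} if $\beta_j\le C_1m$. A near integer satisfies $\xi_t\le C_1m+t/q$. Moreover,
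\begin{equation}\label{eq:near}
\text{any }L\ge10q\text{ consecutive integers include at least }0.3L\text{ near ones.}
\end{equation}

Let $\lambda\ge10$ be an absolute integer constant, to be fixed in Step~3. Suppose that $D/m$ is sufficiently large in terms of $\lambda$. A contradiction will be derived. By the preceding alternative, Lemma~\ref{lem:isolated}, and \eqref{eq:count},
\[
\frac p3<l\le\frac p2,\qquad p_0\ge0.49p,\qquad x<7p.
\]

\smallskip
\emph{Step 2: the case $q\ge p/\lambda$.}
The sets $W_1,\ldots,W_{12m}$ partition an interval of $12mp$ integers, all at most $14mp$. By \eqref{eq:near}, at least $m$ of these sets contain $p/5$ or more near integers. Those integers satisfy $x+\xi_t\le(7+C_1+14\lambda)m$. Since $2p_0-p+p/5\ge p/10$, Lemma~\ref{lem:outer} bounds $D/m$ in terms of $\lambda$. This is the required contradiction.

\smallskip
\emph{Step 3: the case $q<p/\lambda$.}
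The idea is that long downward jumps are so unlikely that $F_NG_N$ is close to a rational function of low degree, while $F_N$ varies too quickly for this.

Put $n=\lambda q<p$. Call $r$ shallow if $\eta_r$ comes from a shallow index. The sums $\sum_{r<N}(\mathbf 1_{\{r\text{ shallow}\}}-p_0/p)$ are $p$-periodic in $N$. As in the classical cycle lemma, choose $N\in[np,np+p)$ at which they are largest. Then, for $1\le j\le p$, at least $0.49j$ of the integers in $[N-j,N)$ are shallow.

The products in \eqref{eq:FG} telescope to
\[
F_N=\prod_{i=1}^p\frac{z-\alpha_i}{z-\alpha_i-n_i},
\qquad
G_N=\prod_{j=1}^q\frac{z+\beta_j}{z+\beta_j+m_j},
\]
where $n_i\in\{n,n+1\}$ and $m_j\le3\lambda p$. The numbers $\alpha_i+n_i$ are $\eta_{N-p},\ldots,\eta_{N-1}$, and the numbers $\beta_j+m_j$ are $\xi_{N+1},\ldots,\xi_{N+q}$.

Take $y=\eta_{(n+p+1)p}\in[D,2D]$. Then $d_i+p\le y-\alpha_i-n_i\le d_i+p+1$, so $F_N(y)G_N(y)\le\e^{n+1}$. For $N-p\le M<N$, inequality \eqref{eq:upper} gives
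\begin{equation}\label{eq:term}
P_{N,M}\Bigl|\frac{R_M(z)}{R_N(z)}\Bigr|
\le\e^{n+1}\prod_{r=M}^{N-1}\frac{y-\eta_r}{|z-\eta_r|}\cdot\frac{|z+\xi_{r+1}|}{y+\xi_{r+1}}.
\end{equation}
This will be used at the points $z_t=(-1+\mathrm i)t$, $p\le t\le3p$. Below, $C_\lambda$ denotes constants depending only on $\lambda$.

The first quotient in the product is at most $2D/p$, and it is at most $C_\lambda p/D$ if $r$ is shallow. The second is at most $1$, and it is at most $C_\lambda p/D$ if $r+1$ is near. Let $j=N-M>10q$. By the choice of $N$ and \eqref{eq:near}, the total exponent of $p/D$ is at least $(0.49-0.51+0.3)j$. Thus the function
\[
E=\sum_{M<N-10q}P_{N,M}\frac{R_M}{R_N}
\quad\text{satisfies}\quad
|E(z_t)|\le\e^{\lambda q+1}\sum_{j>10q}\bigl(C_\lambda(p/D)^{0.28}\bigr)^j.
\]

On the other hand, let $\mu$ be the sum of the Lebesgue measures of the intervals $[\alpha_i,\alpha_i+n_i]$. Then
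\begin{equation}\label{eq:potential}
\log|F_N(z_t)|=-\int\kappa(t,s)\dd\mu(s),
\qquad
\kappa(t,s)=\frac{s+t}{(s+t)^2+t^2}\le\frac1{2t}.
\end{equation}
So $|F_N(z_t)|\ge\e^{-(n+1)/2}$. Also $|G_N(z_t)|\ge(4\lambda)^{-q}$, because $|z_t+\beta_j|\ge p$. Hence $|F_NG_N|\ge C_\lambda^{-q}$ at the points $z_t$. Since $D/p$ is large in terms of $\lambda$,
\begin{equation}\label{eq:approx}
|E(z_t)|\le\tfrac12|F_N(z_t)G_N(z_t)|\qquad(p\le t\le3p).
\end{equation}

Put $Q=\prod_{r=N-10q}^{N-1}(z-\eta_r)\prod_{r=N+1}^{N+q}(z+\xi_r)$. By \eqref{eq:FG}, $\Pi=Q(F_NG_N-E)$ is a polynomial of degree at most $11q$. The function $QG_N$ is a polynomial of degree $11q$ with real zeros. For real $a$ one has $|z_{t'}-a|\le4|z_t-a|$, so $|QG_N|$ varies by a factor of at most $4^{11q}$ over the points $z_t$.

Chebyshev's inequality states that a polynomial of degree at most $d$ that is bounded by $1$ on $[-1,1]$ is bounded by $6^d$ at the point $3$ \cite{BE}. Hence $|\Pi(z_{3p})|\le6^{11q}\max_{p\le t\le2p}|\Pi(z_t)|$. Together with \eqref{eq:approx}, this gives
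\begin{equation}\label{eq:slow}
|F_N(z_{3p})|\le3\cdot24^{11q}\max_{p\le t\le2p}|F_N(z_t)|.
\end{equation}

Finally, for $s\ge-1$ and $t\ge p\ge10$,
\[
-\partial_t\kappa(t,s)=\frac{s^2+4st+2t^2}{((s+t)^2+t^2)^2}\ge\frac{t^2}{((s+t)^2+t^2)^2}.
\]
By \eqref{eq:potential}, the maximum in \eqref{eq:slow} is attained at $t=2p$. For $-1\le s\le7p$, one has $\kappa(2p,s)-\kappa(3p,s)\ge c/p$ with an absolute constant $c>0$. The low indices give $\mu([-1,7p])\ge nl>np/3$. Therefore
\[
|F_N(z_{3p})|\ge\e^{c\lambda q/3}\,|F_N(z_{2p})|.
\]
Fix $\lambda$ so that $c\lambda/3>\log3+11\log24$. The last inequality then contradicts \eqref{eq:slow}. This completes the proof of the upper bound. \qed

\subsection{Proof of the lower bound}

The normalization $\min_j\beta_j=0$ is dropped in this subsection. Let $\varepsilon>0$ be small, put $\varepsilon_j=\varepsilon^{3^j}$, and define, for the indices up to $p$,
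\[
\alpha_{2j-1}=p+1-j-2\varepsilon_j,
\qquad
\alpha_{2j}=p+1-j-\varepsilon_j.
\]
These parameters are said to form \emph{level} $j$. Define $\bb$ in the same way, with $q$ in place of $p$. The pair is admissible, and its diameters tend to the stated values as $\varepsilon\to0$. Moreover, $\inv_{2j-1}(\bb)=\inv_{2j}(\bb)=2j-2$.

The test sets are contained in a finite set independent of $\varepsilon$. By Theorem~\ref{thm:region} and symmetry, it suffices to fix $N^-\le M\le N-2$ and to prove that $\Delta_{N,M}(\ba,\bb)>0$ for small $\varepsilon$.

The nodes $\eta_{N^-},\ldots,\eta_M$ tend to integers. They consist of a block of parameters shifted by some $n\ge1$, possibly followed by a block with smaller indices shifted by $n+1$. The limits in the second block exceed those in the first, so each limit occurs at most twice. If a node of level $j'$ has limit at most $p$, then this limit is $p+1-j$ for some $j<j'$. Both parameters of level $j$ are then zeros of $f_N$.

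Suppose first that some node has limit greater than $p$. At $\varepsilon=0$, the poles at most $p$ cancel against zeros of $f_N$, and the remaining poles exceed all the remaining zeros. After the normalizing translation, Lemma~\ref{lem:pos} shows that the residue sum is positive at $\varepsilon=0$. It is a contour integral and hence continuous in $\varepsilon$.

Suppose now that all the limits are at most $p$. Then $\eta_0$ is not among the nodes, so $f_N=f$. Group the terms of \eqref{eq:Delta} according to the limit of the node. The group with limit $p+1-j$ is a divided difference, of order zero or one, of
\[
(z-\alpha_{2j-1})(z-\alpha_{2j})\varphi_j(z),
\]
where $\varphi_j$ is analytic near $p+1-j$ and converges there as $\varepsilon\to0$. Its nodes are within $2\varepsilon_{j+1}$ of $p+1-j$. The group therefore equals $(2\varphi_j^0+o(1))\varepsilon_j^2$ or $(3\varphi_j^0+o(1))\varepsilon_j$, where $\varphi_j^0$ is the limiting value of $\varphi_j(p+1-j)$.

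For the smallest $j$ that occurs, $\varphi_j^0>0$. Indeed, the other nodes lie to the left, the zeros of $f$ to the right come in pairs, and the quotient of the $\Psi$'s is positive. All the other groups are $O(\varepsilon_{j+1})=O(\varepsilon_j^3)$. Hence the sum is positive for small $\varepsilon$, which completes the proof of Theorem~\ref{thm:width}. \qed

\subsection{A finite description of the whole region}

\begin{corollary}[Semialgebraicity]\label{cor:semialgebraic}
Put $K=\lceil C(p+q)\rceil$, with $C$ as in Theorem~\ref{thm:width}. An admissible pair belongs to $\mathcal T_{p,q}$ if and only if both diameters are at most $K$, every $\inv_s(\bb)$ is even, and
\begin{align*}
\Delta_{N,M}(\ba,\bb)&\ge0&&\text{for }\max\{N-p,0\}\le M\le N-2,\quad N<p(K+1),\\
\Delta_{N,M}(\bb,\ba)&\ge0&&\text{for }\max\{N-q,0\}\le M\le N-2,\quad N<q(K+1).
\end{align*}
These are $O((p+q)^3)$ rational inequalities. In particular, $\mathcal T_{p,q}$ is semialgebraic.
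\end{corollary}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm:width} and because $T\ge0$ implies $P\ge0$ and the parity condition. They are sufficient by Theorem~\ref{thm:region}, since the displayed ranges contain the test sets. When the diameters are at most $K$, admissibility excludes only finitely many hyperplanes.
\end{proof}

\section{Conclusions and outlook}

The nonnegativity region of the mixed Pi\~neiro recurrence has been determined for every bandwidth and on the whole admissible domain. The self-dual condition $P\ge0$ carries all the analytic restrictions, and the monic normalization adds only a parity condition. The parameters can spread over a distance proportional to the bandwidth, and no farther.

Two quantitative questions are not settled here. The constant $C$ produced by the proof is very large, and the exact supremum of the diameters is unknown. It is also not proved that $\diam\ba\le Cp$ when $q$ is much larger than $p$. The dependence on $q$ enters through the use of duality in Step~1 of the upper bound.

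\end{document}
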